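# A nonequilibrium invariance principle for tagged particles in zero-range processes in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jara, Landim and Sethuraman proved that a tagged particle in a one-dimensional mean-zero zero-range process, started from a local equilibrium product measure, converges to a diffusion governed by the hydrodynamic density. We prove this in every dimension. For jump rates of linear order we need no monotonicity, Lipschitz or spectral gap assumption, and the initial configuration only has to have a bounded macroscopic profile. We also treat all nondecreasing rates of at most linear growth. Any finitely many tagged particles become independent, and the invariance principle holds conditionally on the whole unlabelled trajectory.

## 1. Introduction

### 1.1 The model

Let $p$ be a finitely supported, mean-zero, irreducible probability on $\mathbb Z^d\setminus\{0\}$, not necessarily symmetric. Put
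$$\Sigma=\sum_z p(z)zz^{\mathsf T},\qquad \mathcal A=\tfrac12\sum_{i,j}\Sigma_{ij}\partial_i\partial_j .$$
Let $g(0)=0$ and $0<g(k)\le ak$ for $k\ge1$, where $a\geq1$. Put $h(k)=g(k)/k$ and $h(0)=g(1)$.

Particles move on $\mathbb T_N^d=(\mathbb Z/N\mathbb Z)^d$. Each particle at a site holding $k$ particles jumps by $z$ at rate $h(k)p(z)$. The occupation numbers $\xi_t(x)$ form the zero-range process. Its empirical measure is
$$\pi^N_t=N^{-d}\sum_x\xi_{tN^2}(x)\delta_{x/N}.$$
If $X_t$ is the position of a tagged particle, then $\eta_t=\tau_{X_t}\xi_t$ is the configuration seen from it, where $(\tau_x\xi)(y)=\xi(x+y)$.

The product measures with marginals proportional to $\phi^k/(g(1)\cdots g(k))$ are invariant for $\xi$ whenever they can be normalized. For the rates considered below they are parametrized bijectively by their density $\alpha\in[0,\infty)$ [KL, §2.3]. Denote them by $\mu_\alpha$, and write $\phi=\varphi(\alpha)=\mu_\alpha(g(\xi(0)))$. The function $\varphi$ is smooth and $\varphi'>0$. The measures $d\nu_\alpha=\alpha^{-1}\xi(0)\,d\mu_\alpha$ are invariant for $\eta$. Set $\psi(\alpha)=\varphi(\alpha)/\alpha$ and $\psi(0)=g(1)$.

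For nonnegative $\rho_0\in L^\infty(\mathbb T^d)$ with $\int\rho_0>0$, let $\rho$ be the bounded weak solution of
$$\partial_t\rho=\mathcal A\varphi(\rho),\qquad \rho(0,\cdot)=\rho_0. \tag{1.1}$$
The equation is uniformly parabolic on $[0,\|\rho_0\|_\infty]$, so $\rho$ is smooth and strictly positive for $t>0$ [LSU]. We extend $\rho$ periodically to $\mathbb R^d$.

### 1.2 Previous results

In equilibrium, the invariance principle for the tagged particle is due to Saada [Sa] and Sethuraman [Se]. Out of equilibrium, the best results I know for this model are two theorems of Jara, Landim and Sethuraman. Both concern **one tagged particle in dimension one**, started from a local equilibrium product measure with a continuous profile.

* In [JLS1], $g$ is Lipschitz and $g(k+b)-g(k)\ge a_0>0$ for some $b$ and all $k$.
* In [JLS2], the profile is positive and $g$ is nondecreasing. In addition, $g$ is either bounded, or sublinear and Lipschitz with $g(k)/k$ decreasing and a spectral gap bound.

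Later work treats long jumps [J] and a one-dimensional Sinai-type environment [HLS]. For symmetric exclusion, Rezakhanlou [R] obtained the limit of a particle chosen at random, which does not determine the behaviour of a given particle.

The restriction to $d=1$ is inherent in the method of [JLS1, JLS2]. One must replace a function of the tagged site by a function of the density, with no spatial average. The available bound on the Dirichlet form is $O(N^{d-2})$, which is small only when $d=1$.

### 1.3 The result

We assume throughout:

**(I)** $\pi_0^N\to\rho_0(u)\,du$ weakly in probability, with $\rho_0$ bounded and $\int\rho_0>0$.

We also assume **one** of the following.

**(A)** $g(k)\ge k/a$ for all $k$.

**(B)** $g$ is nondecreasing. The law of $\xi_0$ has a density, bounded in $L^2(\mathfrak m_N)$ uniformly in $N$, with respect to a probability $\mathfrak m_N$ such that $\mu_{\rho_-}\preceq\mathfrak m_N\preceq\mu_{\rho_+}$ in the stochastic order. Here $0<\rho_-\le\rho_+<\infty$ are fixed.

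At time $0$, tag $n$ distinct particles by any rule, which may depend on $\xi_0$. Lift their paths $X^1,\dots,X^n$ to $\mathbb Z^d$ and put $x^{i,N}_t=X^i_{tN^2}/N$. Suppose that $x^{i,N}_0$ converges in probability to a point $x_0^i\in\mathbb R^d$. These points need not be distinct.

**Theorem 1.** *Let $d\ge1$ and $T>0$. Assume (I), and (A) or (B).*

**(i) Local equilibrium at a tagged particle.** *For each $i$ and each bounded local function $F$,*
$$\lim_{N\to\infty}E\sup_{t\le T}\Big|\int_0^t\Big[F\big(\tau_{X^i_{sN^2}}\xi_{sN^2}\big)-\nu_{\rho(s,x_s^{i,N})}(F)\Big]ds\Big|=0 .$$

**(ii) Invariance principle.** *The processes $x^{1,N},\dots,x^{n,N}$ converge jointly in law on $[0,T]$ to independent diffusions. The $i$-th is the unique weak solution, started at $x_0^i$, of*
$$dx_t=\sqrt{\psi(\rho(t,x_t))}\;\Sigma^{1/2}\,dB_t. \tag{1.2}$$

**(iii) Quenched invariance principle.** *The conditional law of $x^{i,N}$, given $X_0^i$ and the whole trajectory $(\xi_t)_{t\ge0}$, converges weakly in probability to the law of the $i$-th diffusion.*

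**What is new.** The main new case is $d\ge2$. The theorem also contains the tagged particle invariance principles of [JLS1] and [JLS2]. The rates of [JLS1] satisfy (A); the case $\rho_0\equiv0$ allowed there is a single random walk. The setting of [JLS2] satisfies (B), with density $\xi(0)/\rho_0(0)$. (Those papers write $\sigma^2\partial_x^2$ for the operator $\mathcal A=\frac12\sigma^2\partial_x^2$.)

Even for $d=1$, Theorem 1 removes the Lipschitz, increment and spectral gap conditions, and adds independence and the quenched limit. Under (A) it allows deterministic initial configurations, with no entropy bound.

For sublinear rates, some condition on the initial law beyond (I) is necessary. Take $d\ge3$ and $g(k)=\mathbf 1\{k\ge1\}$. Add $\lfloor N^{5/2}\rfloor$ particles at the origin to a sample of $\mu_1$, and tag one of them. Then (I) holds. However, only $O(N^2)$ particles leave the origin by time $TN^2$, so with high probability the tagged particle never moves.

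Superlinear rates and non-monotone sublinear rates are not treated here.

### 1.4 Method

We study the conditional law of the tagged position given the unlabelled trajectory. We show that its density with respect to the uniform measure is uniformly integrable (Proposition 6.3). This supplies the missing spatial average.

The second moment of this density is the collision probability of two conditionally independent copies of the tagged particle. Their difference is a martingale, which stops moving only when both copies are attached to the same solitary particle. Sections 4–6 control these periods.

The use of two replicas is familiar from random walks in random environments; see [BS]. We also use Lindeberg's method, Khasminskii's argument for additive functionals, and the entropy production bound of [GPV]. The last case of Lemma 6.2 follows the idea of [JLS1].

### 1.5 Conventions

If both (A) and (B) hold, we work under (A). Conditioning on an event of probability tending to one, we may assume that the number of particles lies in $[c_0N^d,C_0N^d]$ with $c_0>0$. This affects neither the hypotheses nor the conclusions. We always take $N$ large.

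Distances on the torus are in the sup norm, and $B(x,r)$ is the closed ball. For a set $B$, let $\xi(B)$ be its number of particles. Let $\xi^B$ and $g^B$ be the averages of $\xi(y)$ and $g(\xi(y))$ over $y\in B$. A quantity is *negligible* if it is $O(N^{-k})$ for every $k$.

Under (B) the dynamics preserves the stochastic order. Together with the Cauchy–Schwarz inequality, this gives, for all $t$, $x$, $k$ and $1\le r\le N$,
$$P(\xi_t(x)\ge k)\le Ce^{-ck},\qquad P\big(\xi_t(B(x,r))\le1\big)\le Ce^{-cr^d}. \tag{1.3}$$

Fix arbitrary $0<t_1<T$. Constants may depend on them. Under the **averaged law** $\bar P$, we choose a uniform time $t\in[t_1N^2,TN^2]$ and a uniform site $x$, independently of the process, and view all fields from $(t,x)$. Thus, inside $\bar E$, the symbol $\xi(y)$ means $\xi_t(x+y)$ and $\rho$ means $\rho(t/N^2,x/N)$. This law is translation invariant.

## 2. An occupation estimate

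The difference of two particle positions has the following form.

**Lemma 2.1.** *Let $Y$ be a process on $\mathbb T_N^d$, started at $y_0$, which jumps by $z$ at rate $b_tp(z)+b'_tp(-z)$. Here $b,b'\ge0$ are bounded and predictable for some filtration. Put $\lambda_t=b_t+b'_t$ and $\Lambda_t=\int_0^t\lambda_s\,ds$. For $0\le s_1\le s_2\le MN^2$ and every $y$,*
$$E\int_0^\infty\lambda_t\mathbf 1\{Y_t=y,\ s_1\le\Lambda_t\le s_2\}\,dt\le C\int_{s_1}^{s_2}\big(1+s+|y-y_0|^2\big)^{-d/2}ds,$$
*where $C$ depends only on $p$ and $M$.*

*Proof.* Take $y_0=0$. We may assume $\Lambda_\infty=\infty$: continue $Y$ as a rate-one $p$-walk after a fixed time, and let that time tend to infinity. Let $\tilde Y_s$ be the value of $Y$ at time $\inf\{t:\Lambda_t>s\}$. The left side equals $\int_{s_1}^{s_2}P(\tilde Y_s=y)\,ds$.

Let $\Gamma_v$ be the $N$-periodization of the Gaussian density with covariance $v\Sigma$. Then $\partial_v\Gamma_v=\mathcal A\Gamma_v$, and for $1\le v\le(M+1)N^2$ and $j\in\{0,3\}$,
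$$|\nabla^j\Gamma_v(x)|\le C(v+|x|^2)^{-(d+j)/2}.$$
Let $1\le K\le N^2$. The constants below do not depend on $K$. Define
$$D(s,y)=(K+s+|y|^2)^{1/2},\qquad u(s,y)=K^{-d/2}P\big(|\tilde Y_s-y|\le\sqrt K\big),$$
and let $S<\infty$ be the supremum of $D(s,y)^du(s,y)$ over $s\le MN^2$ and $y$.

Fix $(s,y)$ and write $D=D(s,y)$. Apply Dynkin's formula to $\Gamma_{K+s-\Lambda_t}(Y_t-y)$ until $\Lambda$ exceeds $s$. Both $p$ and its reflection have mean zero and covariance $\Sigma$, so only the third-order Taylor remainder survives. Since $\Gamma_K\ge cK^{-d/2}$ on $B(0,\sqrt K)$, we obtain
$$u(s,y)\le CD^{-d}+C\int_0^sE\,k(v,\tilde Y_v)\,dv,\qquad k(v,x)=(K+s-v+|x-y|^2)^{-(d+3)/2}.$$
The function $k(v,\cdot)$ changes by a bounded factor over distances $\sqrt K$. Hence
$$E\,k(v,\tilde Y_v)\le C\sum_xk(v,x)u(v,x).$$
We split the pairs $(v,x)$ into two classes.

If $D(v,x)\ge D/2$, then $u(v,x)\le2^dSD^{-d}$. Since $\int_0^s\sum_xk(v,x)\,dv\le CK^{-1/2}$, these pairs contribute at most $CK^{-1/2}SD^{-d}$.

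If $D(v,x)<D/2$, then $D^2\le D^2/2+2(s-v+|x-y|^2)$, so $k(v,x)\le CD^{-d-3}$. Since $\sum_xu(v,x)\le C$ and $s\le D^2$, these pairs contribute at most $CD^{-d}$.

Thus $S\le C+CK^{-1/2}S$. For a large fixed $K$ this gives $S\le C$, which proves the lemma. The finitely many $N$ with $N^2<K$ are trivial. ∎

## 3. The unlabelled process

The results of this section are of a standard kind. We prove them because our hypotheses are weaker than the usual ones, and because we need the rate in (3.3).

**Lemma 3.1.** *We have $\bar E\,\xi(0)^2\le C$. At time $t_1N^2$, the relative entropies of the law of $\xi$ with respect to $\mu_1$, and of the law of $\eta$ with respect to $\nu_1$, are at most $CN^d$.*

*Proof.* Under (B), the first claim follows from (1.3). Under (A), the difference of two particles satisfies Lemma 2.1 with $2/a\le\lambda_t\le2a$. They therefore spend expected time at most $CN^{2-d}$ at a common site during $[t_1N^2,TN^2]$. Sum over the $O(N^{2d})$ pairs.

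Since $g(k)\le ak$, both entropies at time $t$ are at most
$$E[-\log\mu_1(\xi_t)]\le CE\sum_x\big(1+\xi_t(x)^2\big).$$
Both are nonincreasing in $t$. Average over $t\in[t_1N^2/2,t_1N^2]$ and apply the first claim to that interval. ∎

For a finite Markov chain with rates $c$, invariant measure $m$ and density $F_t$, the relative entropy $H_t$ satisfies
$$-\frac{dH_t}{dt}\ge\sum_{\xi,\xi'}m(\xi)c(\xi,\xi')\big(\sqrt{F_t(\xi')}-\sqrt{F_t(\xi)}\big)^2. \tag{3.1}$$
This follows from $\log s\le2(\sqrt s-1)$ and does not require reversibility [KL, Appendix 1].

**Lemma 3.2.** *For bounded $\Psi$ and all sites $x,y$,*
$$\big|\bar E[g(\xi(x))\Psi(\xi-\delta_x)]-\bar E[g(\xi(y))\Psi(\xi-\delta_y)]\big|\le C\|\Psi\|_\infty\frac{|x-y|}N. \tag{3.2}$$
*If $B\cup B'$ has diameter at most $r$, then*
$$\bar E\big[|g^B-g^{B'}|^2\wedge1\big]\le C\Big(\frac rN+\frac1{|B|}+\frac1{|B'|}\Big). \tag{3.3}$$

*Proof.* Put $Q_x(\zeta)=g(\zeta(x)+1)\bar P(\xi=\zeta+\delta_x)$. Define $Q_{t,x}$ in the same way from the law of $\xi_t$. Since
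$$g(\zeta(x)+1)\mu_1(\zeta+\delta_x)=\varphi(1)\mu_1(\zeta),$$
the right side of (3.1) equals $\sum_{x,z}p(z)\|\sqrt{Q_{t,x}}-\sqrt{Q_{t,x+z}}\|_{\ell^2}^2$. Integrate in time, and use Lemma 3.1 and convexity, to get
$$\sum_zp(z)\|\sqrt{Q_0}-\sqrt{Q_z}\|_{\ell^2}^2\le CN^{-2}.$$
Translation invariance and irreducibility give $\|\sqrt{Q_x}-\sqrt{Q_y}\|_{\ell^2}\le C|x-y|/N$. The total masses of the $Q_x$ are bounded, so $\|Q_x-Q_y\|_{\ell^1}\le C|x-y|/N$. This is (3.2).

For (3.3), let $\Psi$ be $g^B-g^{B'}$ truncated to $[-1,1]$. Then
$$|\Psi(\xi-\delta_x)-\Psi(\xi)|\le a\,\xi(x)\big(|B|^{-1}+|B'|^{-1}\big).$$
Average (3.2) over $x\in B$ and $y\in B'$, and use Lemma 3.1. This bounds $\bar E[(g^B-g^{B'})\Psi]$ by the right side of (3.3), which suffices. ∎

Fix $\theta\in(0,1]$ such that $\varphi(\rho)\ge3\theta$ on $[t_1,T]\times\mathbb T^d$. We write $\operatorname{Av}$ for an arithmetic mean.

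**Proposition 3.3.**

(a) *$\pi^N_t\to\rho(t,u)\,du$ weakly in probability, uniformly in $t\le T$.*

(b) *If $F$ is local and $|F|\le C(1+\xi(0))$, then*
$$\lim_{\ell\to\infty}\limsup_{N\to\infty}\bar E\big|\operatorname{Av}_{|y|\le\ell}F(\tau_y\xi)-\mu_\rho(F)\big|=0.$$

(c) *For each $\beta>0$, the $\bar P$-probability that some box $B$ with all sides at least $\beta N$ has $g^B<2\theta$ tends to zero.*

*Proof. Step 1: local limits.* Let $B=B(0,r_N)$, where $r_N\to\infty$ and $r_N/N\to0$. Let $U$ be uniform on $B$ and independent of everything else. Let $(\zeta,\phi,\alpha)$ be a subsequential limit in law of $(\tau_U\xi,g^B,\xi^B)$ under $\bar P$.

Take $G$ bounded and local, $\chi$ bounded and Lipschitz, and a fixed site $x$. Apply (3.2) to $\Psi=G(\tau_u\xi)\chi(g^B,\xi^B)$ at the sites $u+x$ and $y$, and average over $u,y\in B$. By Lemma 3.1, ignoring the removed particle in $\chi$ costs $O(1/|B|)$. So does ignoring the removal at $y$ in $G(\tau_u\xi)$. Lemma 3.1 also gives uniform integrability. In the limit,
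$$E[g(\zeta(x))G(\zeta-\delta_x)\mid\phi,\alpha]=\phi\,E[G(\zeta)\mid\phi,\alpha].$$

Take for $G$ the indicators of configurations on finite sets. The resulting recursion shows that, given $(\phi,\alpha)$, the law of $\zeta$ is the product measure with parameter $\phi$. Moreover $E[\zeta(0)\mid\phi,\alpha]=\alpha$, because $U$ is uniform on $B$. Hence $\phi=\varphi(\alpha)$, and the conditional law of $\zeta$ is $\mu_\alpha$. Since the sequence $r_N$ was arbitrary,
$$\lim_{\epsilon\to0}\limsup_{N\to\infty}\bar E\big|g^{B(0,\epsilon N)}-\varphi(\xi^{B(0,\epsilon N)})\big|=0. \tag{3.4}$$

*Step 2: proof of (a).* For smooth $H$,
$$\pi^N_t(H)-\pi^N_0(H)=\int_0^tN^{-d}\sum_xg(\xi_{sN^2}(x))\,\mathcal AH(x/N)\,ds+O(N^{-1})+M_t,$$
where $M$ is a martingale of variance $O(N^{-d})$. The integrand is bounded, so $\pi^N$ is tight and its limit points are continuous in time. By Lemma 3.1, a limit point has a density $\tilde\rho(t,\cdot)$ for almost every $t>0$. By (3.4), and because $t_1$ is arbitrary, $\tilde\rho$ is a nonnegative integrable distributional solution of (1.1).

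Let a subscript $\epsilon$ denote spatial convolution with a smooth nonnegative mollifier. The function $e=\tilde\rho_\epsilon-\rho_\epsilon$ has spatial mean zero and vanishes at time zero. Differentiating $\langle e,(-\mathcal A)^{-1}e\rangle$ gives
$$\int_0^T\!\!\int(\tilde\rho_\epsilon-\rho_\epsilon)\big(\varphi(\tilde\rho)_\epsilon-\varphi(\rho)_\epsilon\big)\le0.$$
Expand the product and let $\epsilon\to0$. Fatou's lemma applies to $\tilde\rho_\epsilon\,\varphi(\tilde\rho)_\epsilon$. The other three terms converge because $\rho$ is bounded. Thus $\iint(\tilde\rho-\rho)(\varphi(\tilde\rho)-\varphi(\rho))\le0$. Since $\varphi$ is strictly increasing, $\tilde\rho=\rho$.

*Step 3: proof of (b).* By (a), we can choose $r_N$ in Step 1 so that $\xi^B-\rho\to0$ in $\bar P$-probability. The function $\rho$ is uniformly continuous on $[t_1,T]\times\mathbb T^d$, and $\bar P$ is translation invariant. Hence, in every limit law of $(\xi,\rho)$, the conditional law of $\xi$ is $\mu_\rho$. The law of large numbers and Lemma 3.1 give (b).

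*Step 4: proof of (c).* Put
$$e_\ell=N^{-d}\sum_x\big|g^{B(x,\ell)}-\varphi(\rho(t/N^2,x/N))\big|.$$
Let $B$ be a box as in (c). Summing over the sites $x$ with $B(x,\ell)\subset B$ gives
$$g^B\ge3\theta\big(1-C\ell/(\beta N)\big)-\beta^{-d}e_\ell.$$
Now apply (b) to $F=g(\xi(0))$. ∎

## 4. How long a particle stays alone

For $1\le r\le N$, set
$$(m_r,L_r)=\begin{cases}(r^{d-1},\ r^2)&\text{under (A)},\\ (1,\ r^{d+2})&\text{under (B)}.\end{cases}$$
Call a site $x$ **$r$-crowded** if $\xi(B(x,r))\ge1+m_r$.

**Lemma 4.1.** *Start from any configuration in which the tagged particle is alone at its site. Let $\sigma$ be the first time it shares a site. Then*
$$E\int_0^\sigma\mathbf 1\{X_t\text{ is $r$-crowded}\}\,dt\le CL_r .$$

*Proof.* It suffices to show that
$$P(\sigma\le2r^2)\ge cr^2/L_r \tag{4.1}$$
whenever the starting site $x$ is $r$-crowded. Indeed, cover the crowded times before $\sigma$ by successive intervals of length $2r^2$, each starting at a crowded time. By the strong Markov property and (4.1), the expected number of intervals is at most $CL_r/r^2$.

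Let the other particles $X^j$ evolve as a zero-range process without the tagged particle. Let $W$ be an independent $p$-walk of rate $g(1)$ started at $x$. Until $W$ meets one of the $X^j$, this system has the law of the original one. So it is enough to bound its meeting probability from below.

Consider the $m\ge m_r$ other particles that start in $B(x,r)$. Their displacements are martingales with jump rate at most $a$. At each time $s\le2r^2$, each of them is therefore within distance $Cr$ of $x$ with probability at least $1/2$. By independence and the local central limit theorem for $W$,
$$P(W_s=X^j_s)\ge cr^{-d},\qquad \sup_zP(W_s=z)\le Cr^{-d}\qquad(r^2\le s\le2r^2). \tag{4.2}$$
This proves (4.1) under (B).

Under (A), sum over these $m$ particles and put
$$Z=\sum_j\int_{r^2}^{2r^2}\mathbf 1\{W_s=X^j_s\}\,ds.$$
Then $EZ\ge cmr^{2-d}$. The function $G(y)=\int_0^{2ar^2}(1+v+|y|^2)^{-d/2}dv$ satisfies
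$$G(0)\le Cr,\qquad\sum_{|y|\le r}G(y)\le Cr^2,\qquad G(y)\le Cr^{2-d}\ \text{ for }|y|>r .$$
Expand $Z^2$ and condition at the earlier of the two times. Lemma 2.1 for $X^j-W$, followed by the independence of $W$ and (4.2), gives
$$EZ^2\le C\sum_{i,j}\int_{r^2}^{2r^2}E\big[\mathbf 1\{W_s=X^i_s\}G(X^j_s-X^i_s)\big]ds\le Cr^{-d}\sum_{i,j}\int_{r^2}^{2r^2}E\,G(X^j_s-X^i_s)\,ds .$$
For $i\ne j$, Lemma 2.1 shows that $X^j-X^i$ spends expected time at most $Cr^{2-d}$ at any given site during $[r^2,2r^2]$. So the last integral is at most $Cr^{4-d}$. For $i=j$ it is at most $Cr^3$. Since $mr^{2-d}\ge r$,
$$EZ^2\le C\big(m^2r^{4-2d}+mr^{3-d}\big)\le C(mr^{2-d})^2.$$
Hence $P(Z>0)\ge(EZ)^2/EZ^2\ge c$, which is (4.1). ∎

From now on, $t_0=t_1/2$.

**Lemma 4.2.** *There are $\kappa>0$ and radii $R=R_N$ with $L_R\le CN^{2-2\kappa}$ such that the following holds. Uniformly in $t\ge t_0N^2$, the probability that some site is not $R$-crowded at time $t$ is negligible.*

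*Proof.* Under (B), take $R=N^{1/(d+2)}$ and $\kappa=1/2$, and use (1.3).

Assume (A). Fix $x$, and put $R_k=2^{-k}N$ and $\beta=t_0/2$. Given the state at time $s$, we can realize the future as
$$X^j_{s+v}=X^j_s+S^j\Big(\int_s^{s+v}h\big(\xi_u(X^j_u)\big)\,du\Big),$$
where the $S^j$ are independent rate-one $p$-walks. Call a particle with $X^j_s\in B(x,R_k)$ *successful* if
$$X^j_s+S^j(v)\in B(x,R_{k+1})\quad\text{for all }v\in[\beta R_k^2/a,\ a\beta R_k^2].$$
These events are independent. By Donsker's theorem, each has probability at least $2q$ for a constant $q>0$, provided $R_k$ is large.

Since $1/a\le h\le a$, a successful particle lies in $B(x,R_{k+1})$ at time $s+\beta R_k^2$. Suppose there are at least $m$ particles in $B(x,R_k)$ at time $s$. By Chernoff's bound, there are then at least $qm$ particles in $B(x,R_{k+1})$ at time $s+\beta R_k^2$, except with probability $e^{-qm/4}$.

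Let $k_*=\lfloor\kappa\log_2N\rfloor$, where $\kappa\in(0,1/2)$ is so small that $q^{k_*}\ge N^{-1/2}$. Put $R=R_{k_*}$. Iterate the preceding step $k_*$ times, starting at time $t-\beta\sum_{k<k_*}R_k^2\ge0$ with all the particles. Up to negligible probability,
$$\xi_t(B(x,R))\ge c_0N^{d-1/2}\ge1+R^{d-1}.$$
Take a union bound over $x$. ∎

## 5. Two replicas

Until Section 8 we consider one tagged particle $X$, with values in the torus. Let $\mathcal E=\sigma(X_0,(\xi_t)_{t\ge0})$. Given $\mathcal E$, the particle evolves as follows. Whenever a jump occurs from its site, which held $k$ particles, it makes that jump with probability $1/k$, independently of all earlier choices.

Let $X'$ be a second copy, conditionally independent of $X$ given $\mathcal E$. Then $(\xi,X,X')$ is a Markov chain. The difference $Y=X-X'$ satisfies the hypotheses of Lemma 2.1, with
$$\lambda_t=\begin{cases}h(\xi_t(X_t))+h(\xi_t(X'_t))&\text{if }X_t\ne X'_t,\\ 2g(k)(k-1)/k^2&\text{if }X_t=X'_t\text{ and }\xi_t(X_t)=k.\end{cases}$$
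Call the pair **stuck** if $X_t=X'_t$ and $\xi_t(X_t)=1$. We have $\lambda_t\le2a$. Moreover $\lambda_t=0$ when the pair is stuck, and $\lambda_t\ge h(\xi_t(X_t))$ otherwise.

For $t\ge t_0N^2$, define
$$A_t=\int_{t_0N^2}^th(\xi_s(X_s))\,ds,$$
$$w_t(x)=N^dP(X_t=x\mid\mathcal E),\qquad w^\epsilon_t(x)=N^dP(X_t=x,\ A_t\ge\epsilon N^2\mid\mathcal E).$$
Both densities vanish at empty sites. Let $\bar E_0$ be the averaged expectation over the longer time interval $[t_0N^2,TN^2]$. On nonnegative variables, $\bar E\le C\bar E_0$.

**Proposition 5.1.** *Uniformly in $N^{-\kappa/2}\le\epsilon\le1$, in $y$, and in $1\le r\le N$,*
$$\bar E_0\big[w^\epsilon(0)w^\epsilon(y)\,h(\xi(0))\,\mathbf 1\{y\ne0\text{ or }\xi(0)\ge2\}\big]\le C\epsilon^{-d/2}, \tag{5.1}$$
$$\bar E_0\big[w^\epsilon(0)^2\,\mathbf 1\{\xi(0)=1,\ 0\text{ is $r$-crowded}\}\big]\le C\epsilon^{-d/2}L_r. \tag{5.2}$$

*Proof.* Let $I(s)=\int_0^{2aTN^2}\mathbf 1\{v\ge s\}(1+v)^{-d/2}dv$. From any initial state of $(\xi,X,X')$, Lemma 2.1 gives
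$$E\int_0^{TN^2}\lambda_t\mathbf 1\{Y_t=-y,\ \Lambda_t\ge s\}\,dt\le CI(s). \tag{5.3}$$

The pair can become stuck only from a state with $X=X'$ and $k=\xi(X)\ge2$. Either both replicas jump together to an empty site, or $k=2$ and a jump occurs which neither replica makes. The total rate of these transitions is at most $2g(k)/k^2\le\lambda_t$. By (5.3), the expected number of stuck periods that begin during $(0,TN^2]$ with $\Lambda\ge s$ is at most $CI(s)$.

During a stuck period $\Lambda$ is constant, and the period ends exactly when $X$ first shares a site. Lemma 4.1 therefore gives, again from any initial state,
$$E\int_0^{TN^2}\mathbf 1\{\text{stuck at an $r$-crowded site},\ \Lambda_t\ge s\}\,dt\le CL_r\big(\mathbf 1\{s=0\}+I(s)\big). \tag{5.4}$$

By conditional independence, the left sides of (5.1) and (5.2) are at most $CN^{d-2}$ times the left sides of (5.3) and (5.4), respectively, with the condition $\Lambda_t\ge s$ replaced by
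$$t\ge t_0N^2\quad\text{and}\quad A_t\ge\epsilon N^2. \tag{5.5}$$
If $d=1$, take $s=0$. Since $I(0)\le CN$, this finishes the proof in that case.

Let $d\ge2$, so that $I(0)\le C\log N$. Let $J$ be the time in $[0,TN^2]$ spent stuck at $R$-crowded sites, with $R$ as in Lemma 4.2. By (5.4), $EJ\le L:=CN^{2-2\kappa}\log N$ from every initial state. Markov's inequality and the strong Markov property give $P(J>2kL)\le2^{-k}$ for all integers $k$.

By Lemma 4.2, the expected time in $[t_0N^2,TN^2]$ spent at sites that are not $R$-crowded is negligible. So, outside an event of negligible probability, the total stuck time in this interval is at most $N^{2-\kappa}$. In that case
$$\Lambda_t\ge A_t-aN^{2-\kappa}\qquad(t_0N^2\le t\le TN^2),$$
and (5.5) implies $\Lambda_t\ge\epsilon N^2/2$. Finally, $I(\epsilon N^2/2)\le C\epsilon^{-d/2}N^{2-d}$. ∎

## 6. Delocalization

To use Proposition 5.1, we must show that the tagged particle is neither trapped in large piles nor surrounded by a vacuum.

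**Lemma 6.1.** $\displaystyle\lim_{\epsilon\to0}\limsup_{N\to\infty}P(A_{t_1N^2}<\epsilon N^2)=0$.

*Proof.* Under (A), $A_{t_1N^2}\ge t_0N^2/a$. Assume (B), so that $h(k)\ge g(1)/k$ for $k\geq1$. All times below lie in $[t_0N^2,TN^2]$.

Let $N^{-\kappa/2}\le\delta\le1$ and $K=\delta^{-1/2}$. The time spent with $A_t<2\delta N^2$ and $\xi_t(X_t)\le K$ is at most $2K\delta N^2/g(1)$. By (5.1), (1.3) and Cauchy–Schwarz,
$$\bar E_0\big[w^\delta(0)\mathbf 1\{\xi(0)>K\}\big]\le C\delta^{-d/4}\Big(\bar E_0\Big[\frac{\mathbf 1\{\xi(0)>K\}}{h(\xi(0))}\Big]\Big)^{1/2}\le C\delta^{-d/4}e^{-cK}.$$
Hence the expected time with $\delta N^2\le A_t<2\delta N^2$ is at most $C\sqrt\delta\,N^2$.

For $\delta=N^{-\kappa/2}$, the probability that some site holds more than $K$ particles at a given time is negligible, by (1.3). So the expected time with $A_t<2N^{2-\kappa/2}$ is $o(N^2)$.

Summing over dyadic $\delta$, the expected time with $A_t<\epsilon N^2$ is at most $(C\sqrt\epsilon+o(1))N^2$. On the event in the lemma, this time is at least $t_0N^2$. ∎

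**Lemma 6.2.** *For every fixed $\epsilon\in(0,1]$,*
$$\lim_{\ell\to\infty}\limsup_{N\to\infty}\bar E\big[w^\epsilon(0)\,\mathbf 1\{0\text{ is not $\ell$-crowded}\}\big]=0 .$$

*Proof.* Constants may depend on $\epsilon$.

**Case (B).** Every site is $r$-crowded for $r\ge N/2$. If $0$ is occupied and not $\ell$-crowded, then $\xi(0)=1$, and for some $r=2^j\ell<N/2$ the site is $2r$-crowded but not $r$-crowded. By (5.2), (1.3) and Cauchy–Schwarz, the expectation is at most
$$C\sum_{j\ge0}(2^j\ell)^{(d+2)/2}e^{-c(2^j\ell)^d}.$$
This tends to zero as $\ell\to\infty$.

**Case (A), $d\ge2$.** Put $r_j=2^{-j}N$. Partition $\{0,\dots,N-1\}^d$ according to the values $(\lfloor x_i/r_j\rfloor)_{i\le d}$. These partitions are nested, and their cells have sides within $1$ of $r_j$. Translate all of them by one independent uniform element of the torus, which we include in $\bar P$.

Let $B_j$ be the cell of level $j$ containing the observation point, viewed from that point. Because of the random translation, $(B_j)_j$ is independent of the fields viewed from that point. Put
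$$\gamma_j=g^{B_j},\qquad\Delta_j=|\gamma_{j+1}-\gamma_j|\wedge1.$$
Fix $j_0\ge1$, let $\ell$ be large, and choose $j_1$ with $\ell/2<r_{j_1}\le\ell$. For $j_0\le j<j_1$, (3.3) gives
$$\bar E\Delta_j^2\le C(r_j/N+r_j^{-d}). \tag{6.1}$$

If $0$ is not $\ell$-crowded, then $\gamma_{j_1}\le C/\ell<\theta$. Suppose also that $\gamma_{j_0}\ge2\theta$, and follow $\gamma_j$ until it first falls below $\theta$. The increments up to that point have absolute values summing to at least $\theta$. Since $\theta\le1$, this shows that
$$\mathbf 1\{0\text{ is not $\ell$-crowded}\}\le\mathbf 1\{\gamma_{j_0}<2\theta\}+\theta^{-1}\sum_{j=j_0}^{j_1-1}\Delta_j\mathbf 1\{\gamma_j\ge\theta\}. \tag{6.2}$$
Since $N^{-d}\sum_xw_t^\epsilon(x)\le1$, Proposition 3.3(c) gives $\bar E[w^\epsilon(0)\mathbf 1\{\gamma_{j_0}<2\theta\}]\to0$.

As a function of the observation point, $\Delta_j\mathbf 1\{\gamma_j\ge\theta\}$ is constant on cells of level $j+1$. When we integrate it against $w^\epsilon(0)$, we may therefore replace $w^\epsilon(0)$ by its average $W_j$ over $B_{j+1}$. Moreover, $\gamma_j\ge\theta$ implies
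$$\xi(B(0,r_j))\ge\theta|B_j|/a\ge1+r_j^{d-1},$$
so that $0$ is $r_j$-crowded. Using (5.1), (5.2) and $h\ge1/a$, we obtain
$$\begin{aligned}\bar E\big[W_j^2\mathbf 1\{\gamma_j\ge\theta\}\big]&=\bar E\big[w^\epsilon(0)W_j\mathbf 1\{\gamma_j\ge\theta\}\big]\\&\le Cr_j^{-d}\sum_{|y|\le r_j}\bar E\big[w^\epsilon(0)w^\epsilon(y)\mathbf 1\{0\text{ is $r_j$-crowded}\}\big]\\&\le C(1+r_j^{2-d})\le C .\end{aligned}$$
By Cauchy–Schwarz and (6.1), the sum in (6.2) contributes at most
$$C\sum_{j=j_0}^{j_1-1}(r_j/N+r_j^{-d})^{1/2}\le C\big(2^{-j_0/2}+\ell^{-d/2}\big).$$
Let $N\to\infty$, and then let $j_0$ and $\ell$ tend to infinity.

**Case (A), $d=1$.** Let $\hat P$ be the law of $\eta_t$ at a uniform time in $[t_1N^2,TN^2]$. For $x\ne0$, put
$$\hat Q_x(\zeta)=g(\zeta(x)+1)\hat P(\eta=\zeta+\delta_x).$$
Apply (3.1) to $\eta$, keeping only the jumps of untagged particles between nonzero sites. As in Lemma 3.2, this gives
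$$\sum_{x,\,z:\ x\ne0,\ x+z\ne0}p(z)\big\|\hat Q_x^{1/2}-\hat Q_{x+z}^{1/2}\big\|_{\ell^2}^2\le C/N .$$
Fix a path from $0$ to $1$ with steps in the support of $p$, contained in $(-b,b)$ for an integer $b$. For $b\le x<y\le N/2$, its translates form a path from $x$ to $y$. This path avoids $0$, has length $O(y-x)$, and uses each edge $O(1)$ times. Hence
$$\big\|\hat Q_x^{1/2}-\hat Q_y^{1/2}\big\|_{\ell^2}^2\le C(y-x)/N.$$

Let $\mathcal O$ be the set of configurations that vanish on $[b,\ell]$. The expectation in the lemma is at most $\hat P(\mathcal O)$. For $x\in[b,\ell]$, the number $\hat Q_x(\mathcal O)$ is $g(1)$ times the probability that $[b,\ell]$ contains exactly one particle, located at $x$. These events are disjoint, so $\hat Q_x(\mathcal O)\le C/\ell$ for some such $x$.

Let $0<\beta<1/4$ and $B=(\ell,\ell+\beta N]$. For $y\in B$ and large $N$, it follows that
$$\hat E[g(\eta(y))\mathbf 1_{\mathcal O}]=\hat Q_y(\mathcal O)\le C(\ell^{-1}+\beta).$$
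Averaging over $y\in B$ gives
$$2\theta\,\hat P(\mathcal O,\ g^B\ge2\theta)\le C(\ell^{-1}+\beta).$$
By Proposition 3.3(c), $\hat P(g^B<2\theta)\to0$. Let $N\to\infty$, then $\beta\to0$ and $\ell\to\infty$. ∎

**Proposition 6.3 (delocalization).**
$$\lim_{M\to\infty}\limsup_{N\to\infty}\bar E\big[w(0)\mathbf 1\{w(0)>M\}\big]=0.$$

*Proof.* Let $\mathcal M=\{w(0)>M\}$. Since $\bar Ew(0)=1$, we have $\bar P(\mathcal M)\le1/M$. Also,
$$\bar E[w(0)-w^\epsilon(0)]\le P(A_{t_1N^2}<\epsilon N^2).$$
Under either hypothesis, $1/h(k)\le C(1+k)$. By (5.1), Lemma 3.1 and Cauchy–Schwarz,
$$\bar E\big[w^\epsilon(0)\mathbf 1_{\mathcal M}\mathbf 1\{\xi(0)\ge2\}\big]\le C_\epsilon\Big(\bar E\big[\mathbf 1_{\mathcal M}/h(\xi(0))\big]\Big)^{1/2}\le C_\epsilon M^{-1/4}.$$
Applying (5.2) to the singly occupied $\ell$-crowded sites, we conclude that
$$\bar E[w(0)\mathbf 1_{\mathcal M}]\le P(A_{t_1N^2}<\epsilon N^2)+\bar E\big[w^\epsilon(0)\mathbf 1\{0\text{ is not $\ell$-crowded}\}\big]+C_\epsilon M^{-1/4}+C_{\epsilon,\ell}M^{-1/2}.$$
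Let $N\to\infty$, $M\to\infty$, $\ell\to\infty$ and $\epsilon\to0$, in this order. Lemmas 6.1 and 6.2 finish the proof. ∎

## 7. Proof of Theorem 1(i)

Let $\Theta_N\in[0,1]$ be any function of $(\xi_s,X_s)_{s\le t_1N^2}$. For $t\ge t_1N^2$, put
$$\tilde w_t(x)=N^dE[\Theta_N\mathbf 1\{X_t=x\}\mid\mathcal E]\le w_t(x).$$
Let $f_t(x)=\tilde w_t(x)/\xi_t(x)$ at occupied sites, and $f_t(x)=0$ elsewhere.

By the description in Section 5, $\tilde w_t$ depends only on $X_0$ and $(\xi_s)_{s\le t}$. At a jump from $x$ to $y$, the amount $f(x)$ is transferred from $\tilde w(x)$ to $\tilde w(y)$. Thus $(\xi,\tilde w)$ is a Markov jump process. We first show that $f$ is locally almost constant on occupied sites.

**Lemma 7.1.** *For fixed $x,y\in\mathbb Z^d$, let*
$$D_{x,y}=\mathbf 1\{\xi(x)\ge1,\ \xi(y)\ge1\}\,\big(|f(x)-f(y)|\wedge1\big).$$
*Then $\bar ED_{x,y}\to0$.*

*Proof.* The quantity $\sum_x\xi_t(x)e^{-f_t(x)}$ lies in $[0,C_0N^d]$. At a jump from $x$ to a site $y$ holding $k$ particles, it decreases by
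$$e^{-f(x)}+ke^{-f(y)}-(k+1)\exp\Big(-\frac{f(x)+kf(y)}{k+1}\Big)\ge0.$$
If $k\ge1$ and $f(x),f(y)\le M$, this decrease is at least $\frac14e^{-M}(f(x)-f(y))^2$. We have $\inf_{k\ge1}g(k)>0$ and $\bar P(f(x)>M)\le1/M$. Summing the decreases over space and time therefore gives, when $p(y-x)>0$,
$$\bar ED_{x,y}^2\le Ce^MN^{-2}+2/M.$$
This proves the lemma for such pairs.

For other pairs $x\ne y$, we use induction on the length of a shortest $p$-path from $x$ to $y$. Let $x'$ be the site after $x$ on this path, so that $\bar ED_{x',y}\to0$. On $\{\xi(x')\ge1\}$ we have $D_{x,y}\le D_{x,x'}+D_{x',y}$.

On $\{\xi(x')=0\}$, a jump from $x$ to $x'$ makes the new value of $D_{x',y}$ equal to the old value of $D_{x,y}$. Let $\mathcal L$ be the generator of $(\xi,\tilde w)$, and let $\mathcal R$ be the total rate of jumps from or to $\{x',y\}$. Since $D_{x',y}\ge0$,
$$\mathcal LD_{x',y}\ge c\,\mathbf 1\{\xi(x')=0\}D_{x,y}-\mathcal R\,D_{x',y}.$$
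By Dynkin's formula, $|\bar E\,\mathcal LD_{x',y}|\le CN^{-2}$. By Lemma 3.1, $\bar E[\mathcal RD_{x',y}]\le C(\bar ED_{x',y})^{1/2}\to0$. This completes the induction. ∎

Fix a bounded local function $F$. Under $\bar P$, put $V_y=F(\tau_y\xi)-\nu_\rho(F)$. Let $\operatorname{Av}$ denote the average over $|y|\le\ell$. By translation invariance and the uniform continuity of $\nu_\rho(F)$ on $[t_1,T]\times\mathbb T^d$,
$$\bar E[\tilde w(0)V_0]=\bar E\big[\operatorname{Av}(\tilde w(y)V_y)\big]+o(1).$$

The ratio $\operatorname{Av}\tilde w(y)/\operatorname{Av}\xi(y)$ is a convex combination of the values of $f$ at the occupied sites of the box. Lemma 7.1 therefore shows that, for fixed $\ell$ and with the convention $0/0=0$,
$$\operatorname{Av}(\tilde w(y)V_y)-\big(\operatorname{Av}\tilde w(y)\big)\,\frac{\operatorname{Av}(\xi(y)V_y)}{\operatorname{Av}\xi(y)}\longrightarrow0\quad\text{in $\bar P$-probability.}$$
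Apply Proposition 3.3(b) to $\xi(0)F$ and to $\xi(0)$. We have $\mu_\rho(\xi(0)F)=\rho\,\nu_\rho(F)$, and $\rho$ is bounded below. Hence the last fraction tends to zero in probability as $N\to\infty$ and then $\ell\to\infty$. The factor in front of it has mean at most one, so $\operatorname{Av}(\tilde w(y)V_y)$ tends to zero in the same sense.

Finally, $|\operatorname{Av}(\tilde w(y)V_y)|\le C\operatorname{Av}w(y)$. By Proposition 6.3 and convexity, these averages are uniformly integrable as $N\to\infty$, uniformly in $\ell$. We conclude that $\bar E[\tilde w(0)V_0]\to0$.

Write $\mathcal V_s=F(\eta_{sN^2})-\nu_{\rho(s,X_{sN^2}/N)}(F)$. By the definition of $\tilde w$, we have proved that
$$E\Big[\Theta_N\int_{t_1}^T\mathcal V_s\,ds\Big]\longrightarrow0. \tag{7.1}$$
This holds for all $0<t_1<T$. By linearity, it holds for all uniformly bounded $\Theta_N$ determined by $(\xi_s,X_s)_{s\le t_1N^2}$.

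Now split $[0,t]$ into $m$ equal intervals and expand $E(\int_0^t\mathcal V_s\,ds)^2$. The diagonal terms sum to $O(1/m)$. Each off-diagonal term tends to zero by (7.1), with the earlier integral as $\Theta_N$. Hence $\int_0^t\mathcal V_s\,ds\to0$ in $L^2$ for each $t$. These integrals are uniformly Lipschitz in $t$, so (i) follows. ∎

## 8. Proof of Theorem 1(ii) and (iii)

**Uniqueness.** Consider $n$ copies of (1.2), driven by independent Brownian motions, as one equation in $\mathbb R^{nd}$. Its diffusion matrix is bounded, uniformly elliptic, periodic, and smooth for $t>0$. The equation is therefore well posed from every positive time.

To treat time zero, fix $t>0$ and a smooth compactly supported function $G$. Let $v(s,\cdot)$, for $0<s\le t$, solve the backward equation with terminal value $G$. The Krylov–Safonov theorem [KS] bounds the interior Hölder norm of a bounded solution of a uniformly parabolic equation in nondivergence form. The bound depends only on the dimension, the ellipticity constants, the supremum norm and the distance to the parabolic boundary. Hence the functions $v(s,\cdot)$, for $0<s\le t/2$, are equicontinuous.

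Any weak solution $\mathbf x$ started at $\mathbf x_0$ therefore satisfies
$$EG(\mathbf x_t)=E\,v(s,\mathbf x_s)=v(s,\mathbf x_0)+o(1)\qquad(s\downarrow0).$$
This determines the law of $\mathbf x_t$ for each $t>0$, and hence the law of the process. Existence follows from the next paragraph. By uniqueness, the $n$ coordinates are independent.

**Proof of (ii).** The processes $x^{i,N}-x_0^{i,N}$ are martingales with jumps of size $O(1/N)$. Distinct particles never jump simultaneously, so
$$\langle x^{i,N},x^{j,N}\rangle_t=\delta_{ij}\,\Sigma\int_0^th\big(\xi_{sN^2}(X^i_{sN^2})\big)\,ds .$$
These brackets are uniformly Lipschitz. The martingales are therefore tight, have bounded fourth moments, and have continuous limit points [JS, Chapter VI].

Apply (i) with $F=h(\xi(0))$, for which $\nu_\alpha(F)=\psi(\alpha)$. By bounded convergence, the map $x\mapsto\int_0^\cdot\psi(\rho(s,x_s))\,ds$ is continuous. Hence every limit point is a continuous martingale with brackets
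$$\delta_{ij}\,\Sigma\int_0^t\psi(\rho(s,x^i_s))\,ds.$$
By Lévy's characterization it solves the $n$-fold equation, and uniqueness proves (ii).

**Proof of (iii).** Let $X,X'$ be the replicas of Section 5, and let $x^N,x'^N$ be their rescaled lifts from the same starting point. Each replica satisfies (i). They jump together only from a common site of the torus, so their cross bracket is bounded by a constant times
$$N^{-2}\int_0^{TN^2}\mathbf 1\{X_t=X'_t\}\,dt.$$
Since $w\le N^d$, the expectation of this quantity is at most
$$t_1+TN^{-d}\bar E[w(0)^2]\le t_1+TMN^{-d}+T\bar E\big[w(0)\mathbf 1\{w(0)>M\}\big].$$
By Proposition 6.3, this bound vanishes as $N\to\infty$, then $M\to\infty$, and then $t_1\to0$.

The proof of (ii) now shows that $(x^N,x'^N)$ converges to two independent copies of the diffusion $x$. For a bounded continuous path functional $G$,
$$E\Big[\big(E[G(x^N)\mid\mathcal E]\big)^2\Big]=E\big[G(x^N)G(x'^N)\big]\longrightarrow\big(EG(x)\big)^2 .$$
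Also $EG(x^N)\to EG(x)$. Hence $E[G(x^N)\mid\mathcal E]\to EG(x)$ in $L^2$, which proves (iii). ∎

Combining (ii) with Proposition 3.3(a) also gives the second main theorem of [JLS1] in every dimension: the empirical measure seen from the tagged particle converges in law to the process $\rho(t,x_t+u)\,du$.
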